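\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{\vert\!\vert\!\vert #1\vert\!\vert\!\vert}
\newcommand{\iten}{\widehat{\otimes}_\varepsilon}

\title[Octahedral renormings]{Octahedral biduals and smooth octahedral norms for spaces containing $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Banach space containing $\ell_1$ has an equivalent norm whose bidual is octahedral. This answers a question raised by Godefroy in 1989, previously solved for separable spaces. In fact, every dual of even order has an $L$-orthogonal element for the new norm. If the space admits a G\^ateaux smooth norm, then the new norm can be taken G\^ateaux smooth too, which settles the problem of the existence of smooth octahedral renormings. The method also applies to dual norms with the strong diameter two property, to spaces containing $\ell_1(\kappa)$ and to injective tensor products.
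\end{abstract}

\maketitle

\section{Introduction}

The norm of a Banach space $X$ is called \textit{octahedral} if, given a finite-dimensional subspace $E\subseteq X$ and $\eps>0$, some unit vector $y\in X$ satisfies
\begin{equation}\label{eq:octa}
\Vert x+\lambda y\Vert\geq(1-\eps)(\Vert x\Vert+\vert\lambda\vert)\qquad(x\in E,\ \lambda\in\R).
\end{equation}
The usual norms of $\ell_1$, $L_1[0,1]$ and $C[0,1]$ are octahedral, and so is every norm with the Daugavet property \cite{kssw}. A stronger requirement is the existence of an \textit{$L$-orthogonal element}, that is, of $u\in X^{**}$ with
$$\Vert x+u\Vert=\Vert x\Vert+1\qquad(x\in X).$$
The two conditions agree for separable spaces \cite{gk}, but not in general \cite{lr}. Up to renorming they are the same: G.~Godefroy proved that each of them can be achieved by an equivalent norm exactly when $X$ contains an isomorphic copy of $\ell_1$ \cite[Theorem II.4]{god}.

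Octahedrality passes from $X^{**}$ to $X$ by local reflexivity, whereas $C[0,1]$ shows that it need not pass from $X$ to $X^{**}$. Godefroy asked in the same paper whether a better choice of the norm removes this obstacle.

\begin{question}\label{q:bidual}
Does every Banach space containing $\ell_1$ admit an equivalent norm whose bidual norm is octahedral?
\end{question}

Thirty years later, J.~Langemets and G.~L\'opez-P\'erez gave a positive answer for separable spaces \cite{ll}. As far as we know, the general case has remained open.

A second problem, which dates from the early nineties (see \cite{ch} and \cite[Chapter III]{dgz}), concerns differentiability. An octahedral norm is nowhere Fr\'echet differentiable, but it may be G\^ateaux smooth.

\begin{question}\label{q:smooth}
Suppose that $X$ contains $\ell_1$ and admits an equivalent G\^ateaux smooth norm (as it does when $X$ is separable). Does $X$ admit an equivalent norm which is both G\^ateaux smooth and octahedral?
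\end{question}

The closest result we know of is due to C.~Cobollo and P.~H\'ajek \cite{ch}, who obtained such a norm when $X$ contains a \emph{complemented} copy of $\ell_1$. More recently, S.~Dantas, J.~K.~Kaasik and Y.~Perreau constructed a strictly convex and smooth renorming of an $L_1$-space with the Daugavet property \cite{dkp}.

We answer both questions affirmatively, with no additional hypothesis on $X$. By the \textit{even duals} of $X$ we mean $X$, $X^{**}$, $X^{(4)}$, and so on.

\begin{theorem}\label{theo:bidual}
Let $X$ be a Banach space containing $\ell_1$. There are an equivalent norm on $X$ and a sequence $(u_n)$ of unit vectors for this norm such that every even dual $Z$ of the renormed space has the following properties.
\begin{enumerate}
\item $\lim_n\Vert z+u_n\Vert=\Vert z\Vert+1$ for every $z\in Z$.
\item Every weak$^*$ cluster point $u\in Z^{**}$ of $(u_n)$ satisfies $\Vert z+u\Vert=\Vert z\Vert+1$ for every $z\in Z$.
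\end{enumerate}
In particular, $X^{**}$ is octahedral and has an $L$-orthogonal element.
\end{theorem}

\begin{theorem}\label{theo:smooth}
Let $X$ be a Banach space which contains $\ell_1$ and whose norm is G\^ateaux smooth. Then the norm in Theorem \ref{theo:bidual} can be chosen G\^ateaux smooth. If the given norm is also strictly convex, then the new norm can be chosen strictly convex as well. In particular, every separable space containing $\ell_1$ has an equivalent strictly convex, G\^ateaux smooth norm whose bidual is octahedral.
\end{theorem}

Assertion (2) of Theorem \ref{theo:bidual} is not a formal consequence of (1): whether a sequence as in (1) always has an $L$-orthogonal cluster point is independent of ZFC \cite{amr1}. We are not aware of an earlier result that provides an $L$-orthogonal element for the bidual in this generality, even for separable $X$.

\smallskip

Our starting point is the method used by A.~Rueda Zoca, P.~Tradacete and I.~Villanueva \cite{rtv} to obtain the Daugavet property in projective tensor products. They first recast $\ell_1$-orthogonality as an extension problem: a functional has to keep its values on some old vectors and to take a prescribed value at a new one \cite[Proposition 3.1]{rtv}. To solve it, they define an operator freely on an $\ell_1$-sum, extend it by Lindenstrauss's theorem on $L_1$-preduals \cite[Theorem 6.1]{linds}, and compose with the extension. We follow the same scheme. The new difficulty is that the old vectors now lie in $X^{**}$, while the unit ball that we construct in $X^*$ must be weak$^*$ closed.

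In Section \ref{sec:aep} we get round this by formulating an extension problem in which the old vectors do not appear. The functional is changed on a sparse random set of new vectors, and it is required to be preserved on average. We call the resulting condition the \textit{averaged extension property (AEP)}. It is stable under weak$^*$ limits, and it implies both assertions of Theorem \ref{theo:bidual}.

\smallskip

Theorem \ref{theo:bidual} is proved in Section \ref{sec:bidual}. We send the basis of $\ell_1$ to the Rademacher functions, extend this operator to $X$, and build the dual ball from the functionals obtained by composing with product measures. Measures on the Cantor set are also the basic tool in \cite{ll}. In our argument the functionals need not depend weak$^*$ continuously on the measures, and this is why separability can be dropped.

\smallskip

Section \ref{sec:smooth} contains the proof of Theorem \ref{theo:smooth}. There we do need continuity, and we obtain it from a theorem of N.~K.~Ribarska \cite{rib}. Smoothness then comes from the classical device of averaging a convex function over small perturbations. Finally, Section \ref{sec:further} collects applications to diameter two properties, to spaces containing $\ell_1(\kappa)$ and to tensor products.

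\subsection{Terminology}
All Banach spaces are real, $B_X$ is the closed unit ball of $X$, and $X$ is regarded as a subspace of each of its even duals. A norm is \textit{G\^ateaux smooth} if it is G\^ateaux differentiable at every non-zero point. For $f\in X^*$ and a sublinear functional $p$ on $X$, the notation $f\leq p$ refers to the pointwise order. We refer to \cite{dgz} for background on renormings.

We write $[k]=\{1,\ldots,k\}$. Products of copies of $[k]$ carry the product of the uniform probabilities, and $\E$ denotes expectation. We put $\Delta=\{-1,1\}^\N$ and $Q=[-1,1]^\N$, both with the product topology, and $r_n\in C(\Delta)$ is the $n$-th coordinate function. For $t\in Q$, we denote by $\mu_t$ the product probability on $\Delta$ such that $\int r_n\,d\mu_t=t_n$ for every $n$.

\section{The averaged extension property}\label{sec:aep}

The following definition is an averaged counterpart of the extension condition in \cite[Proposition 3.1]{rtv}.

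\begin{definition}\label{def:aep}
Let $(u_n)$ be a sequence in a Banach space $X$ with $\limsup_n\Vert u_n\Vert\leq1$. We say that $X$ has the \textit{averaged extension property (AEP) along $(u_n)$} if for every $0<\eps<1$ there are integers $k\geq2$ and $m\geq1$ with the following property. Given $f\in B_{X^*}$ and a finite set $J\subseteq\{m+1,m+2,\ldots\}$, there is a map $h:[k]^J\longrightarrow X^*$ such that
\begin{enumerate}
\item[(A1)] $\E h=f$;
\item[(A2)] $\Vert h(a)\Vert\leq1+\eps$ for every $a\in[k]^J$;
\item[(A3)] $h(a)(u_i)\geq1-\eps$ whenever $i\in J$ and $a_i=1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:stable}
Suppose that $X$ has the AEP along $(u_n)$.
\begin{enumerate}
\item $X^{**}$ has the AEP along $(u_n)$.
\item If $W$ is a closed subspace of $X$ and $w_n\in W$ satisfy $\Vert w_n-u_n\Vert\to0$, then $W$ has the AEP along $(w_n)$.
\end{enumerate}
\end{lemma}

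\begin{proof}
(1) Keep the same $k$ and $m$, and fix $J$ and $F\in B_{X^{***}}$. By Goldstine's theorem there is a net $(f_\alpha)$ in $B_{X^*}$ converging weak$^*$ to $F$. Let $h_\alpha$ be a map associated with $f_\alpha$. As $[k]^J$ is finite, we can pass to a subnet along which $h_\alpha(a)$ converges weak$^*$ in $X^{***}$ for every $a$. The limit map satisfies (A1)--(A3) for $F$.

(2) Take $k$ and $m$ corresponding to $\eps/2$, and enlarge $m$ so that $\Vert w_i-u_i\Vert\leq\eps/4$ for $i>m$. Given $f\in B_{W^*}$, choose $h$ for a Hahn--Banach extension of $f$, and restrict each $h(a)$ to $W$. If $a_i=1$, then $h(a)(w_i)\geq1-\eps/2-2\cdot\eps/4=1-\eps$.
\end{proof}

The last step of the next proof adapts Sierpi\'nski's symmetry argument for the non-measurability of free ultrafilters.

\begin{proposition}\label{prop:ortho}
Suppose that a Banach space $Z$ has the AEP along $(u_n)$, and let $u\in Z^{**}$ be a weak$^*$ cluster point of $(u_n)$. Then
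$$\lim_n\Vert z+u_n\Vert=\Vert z+u\Vert=\Vert z\Vert+1$$
for every $z\in Z$. In particular, the norm of $Z$ is octahedral.
\end{proposition}

\begin{proof}
Since $\limsup_n\Vert u_n\Vert\leq1$, we have $\Vert u\Vert\leq1$, and only the lower estimates need a proof. Fix $z\in Z$, a functional $f\in B_{Z^*}$ with $f(z)=\Vert z\Vert$, and $0<\eps<1$. Let $k$ and $m$ be given by Definition \ref{def:aep}.

For $n>m$, let $\mathcal H_n$ be the set of maps satisfying (A1)--(A3) for $f$ and $J=\{m+1,\ldots,n\}$. It is non-empty, and it is compact for pointwise weak$^*$ convergence. Averaging over the last coordinate maps $\mathcal H_{n+1}$ continuously into $\mathcal H_n$. An inverse limit of non-empty compact Hausdorff spaces is non-empty, so we can choose $h_n\in\mathcal H_n$ forming a martingale on
$$\Omega:=[k]^{\{m+1,m+2,\ldots\}}.$$
The scalar martingale $\varphi_n(a):=h_n(a)(z)$ is uniformly bounded. Hence there is $\varphi\in L_\infty(\Omega)$ with $\E\varphi=\Vert z\Vert$ such that $\varphi_n=\E[\varphi\mid a_{m+1},\ldots,a_n]$ and $\varphi_n\to\varphi$ in $L_1(\Omega)$. Fix $l>m$ with $\E\vert\varphi-\varphi_l\vert<\eps/k$, and put $\psi:=\E[\varphi\mid a_i,\ i>l]$. As $\varphi_l$ is independent of the coordinates $a_i$ with $i>l$, we have $\psi-\Vert z\Vert=\E[\varphi-\varphi_l\mid a_i,\ i>l]$. Therefore
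\begin{equation}\label{eq:psi}
\E\big\vert\psi-\Vert z\Vert\big\vert<\eps/k.
\end{equation}

Let $n>l$, and let $g$ be the mean of $h_n$ over the event $\{a_n=1\}$, which has probability $1/k$. Then $\Vert g\Vert\leq1+\eps$ and $g(u_n)\geq1-\eps$. Moreover, $g(z)$ is the mean of $\psi$ over the same event, so $g(z)\geq\Vert z\Vert-\eps$ by \eqref{eq:psi}. Thus
\begin{equation}\label{eq:seq}
(1+\eps)\Vert z+u_n\Vert\geq\Vert z\Vert+1-2\eps\qquad(n>l).
\end{equation}

To deal with $u$, choose a free ultrafilter $\mathcal U$ on $\N$ such that $u=w^*\text{-}\lim_{\mathcal U}u_n$. For $n>l$ put
$$g_n:=\E[h_n\mid a_{l+1},\ldots,a_n].$$
These are finite averages, and they satisfy
\begin{equation}\label{eq:gn}
\Vert g_n(a)\Vert\leq1+\eps,\qquad g_n(a)(u_i)\geq1-\eps\quad\text{if }l<i\leq n\text{ and }a_i=1.
\end{equation}
Furthermore, $g_n(\cdot)(z)=\E[\varphi\mid a_{l+1},\ldots,a_n]$ converges to $\psi$ almost surely. By \eqref{eq:psi} and Markov's inequality, the complement of
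$$G:=\{a\in\Omega:\ \textstyle\liminf_ng_n(a)(z)>\Vert z\Vert-\eps\}$$
has probability less than $1/k$.

Let $\pi:\Omega\longrightarrow\Omega$ add $1$ modulo $k$ to every coordinate. This map preserves the measure, so there is $a\in\Omega$ such that $\pi^ja\in G$ for all $j=0,\ldots,k-1$. The $k$ sets $\{i>m:(\pi^ja)_i=1\}$ cover $\{m+1,m+2,\ldots\}$, and so one of them belongs to $\mathcal U$. We have found $b\in G$ such that
$$A:=\{i>l:b_i=1\}\in\mathcal U.$$
Let $g'\in Z^*$ be a weak$^*$ cluster point of $(g_n(b))_n$. By \eqref{eq:gn}, $\Vert g'\Vert\leq1+\eps$ and $g'(u_i)\geq1-\eps$ for all $i\in A$, whence $u(g')\geq1-\eps$. Since $b\in G$, we also have $g'(z)\geq\Vert z\Vert-\eps$. Consequently
\begin{equation}\label{eq:elem}
(1+\eps)\Vert z+u\Vert\geq\Vert z\Vert+1-2\eps.
\end{equation}
Letting $\eps\to0$ in \eqref{eq:seq} and \eqref{eq:elem} gives both equalities. Octahedrality follows from the principle of local reflexivity, applied to $E\oplus_1\R u\subseteq Z^{**}$ for finite-dimensional $E\subseteq Z$.
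\end{proof}

\section[Renormings with an octahedral bidual]{Every space containing $\ell_1$ has a renorming with an octahedral bidual}\label{sec:bidual}

We now turn to Theorem \ref{theo:bidual}. Let $(X,\Vert\cdot\Vert)$ contain $\ell_1$. By James's distortion theorem \cite{james}, there is a sequence $(v_n)$ in $X$ such that
\begin{equation}\label{eq:l1}
\sum_n\vert\alpha_n\vert\leq\Big\Vert\sum_n\alpha_nv_n\Big\Vert\leq2\sum_n\vert\alpha_n\vert\qquad((\alpha_n)\in\ell_1).
\end{equation}
We denote its closed linear span by $Y$, and we write $\Vert y\Vert_1=\sum_n\vert\alpha_n\vert$ for $y=\sum_n\alpha_nv_n$. A map $\Psi:Q\longrightarrow B_{X^*}$ will be called a \textit{lifting} for $(v_n)$ if it is affine in each coordinate separately and
$$\Psi(t)(v_n)=t_n\qquad(t\in Q,\ n\in\N).$$

\begin{lemma}\label{lem:lifting}
Every sequence satisfying \eqref{eq:l1} has a lifting.
\end{lemma}

\begin{proof}
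By \eqref{eq:l1}, the assignment $v_n\mapsto r_n$ defines an operator of norm at most one from $Y$ to $C(\Delta)$. The bidual of an $L_1$-predual is $1$-injective, that is, operators with values in it extend to every superspace with the same norm \cite[Theorem 6.1]{linds}. Hence there is $T:X\longrightarrow C(\Delta)^{**}$ with $\Vert T\Vert\leq1$ and $Tv_n=r_n$. Since $t\mapsto\mu_t$ is affine in each coordinate, the formula
\begin{equation}\label{eq:lifting}
\Psi(t)(x):=(Tx)(\mu_t)
\end{equation}
defines a lifting.
\end{proof}

Fix a lifting $\Psi$. We use it to define a family of sublinear functionals on $X$. One of them is enough for Theorem \ref{theo:bidual}, and the others will be needed in Section \ref{sec:smooth}.

A \textit{weight} is a function $\gamma:\{-1,1\}\times Q\longrightarrow[\frac1{16},\frac18]$ such that, for every $m\in\N$,
\begin{equation}\label{eq:weight}
\vert\gamma(\sigma,t)-\gamma(\sigma,t')\vert\leq2^{-m}\quad\text{whenever }t_i=t_i'\text{ for all }i\leq m.
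\end{equation}
Consider the compact set
$$S:=\Big\{(w,\sigma,t)\in[0,1]\times\{-1,1\}\times Q:\ \vert t_i\vert\leq1-\frac w2\text{ for every }i\Big\}.$$
Given a weight $\gamma$, we define
\begin{equation}\label{eq:p}
p_\gamma(x):=\sup_{(w,\sigma,t)\in S}w\big(\sigma\Psi(t)(x)+\gamma(\sigma,t)\Vert x\Vert\big)\qquad(x\in X).
\end{equation}
The purpose of the parameter $w$ is to let $t$ move slightly outwards at a small cost. The functional $p_\gamma$ is sublinear. Testing with $w=1$, $t=0$ and a suitable sign $\sigma$ gives the first of the inequalities
\begin{equation}\label{eq:pbounds}
\tfrac1{16}\Vert x\Vert\leq p_\gamma(x)\leq\tfrac98\Vert x\Vert.
\end{equation}
The second one holds because the expression in \eqref{eq:p} is at most $\frac98w\Vert x\Vert$. For the same reason, \emph{only the points of $S$ with $w\geq\frac1{18}$ are needed in the supremum}.

Let $\mathcal P$ be the closure, for uniform convergence on $B_X$, of the convex hull of all the functionals $p_\gamma$. Its elements are sublinear and satisfy \eqref{eq:pbounds}. From now on, $c:=\frac1{72}$.

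\begin{lemma}\label{lem:main}
Let $0<\eps<1$. Choose integers $k\geq2$ and $m\geq1$ such that $\theta:=3/(k-1)$ satisfies $18\theta+2^{4-m}\leq\eps$, and let $J\subseteq\{m+1,m+2,\ldots\}$ be finite. If $p\in\mathcal P$ and $f\in X^*$ satisfy $f\leq p$, then there is $h:[k]^J\longrightarrow X^*$ with $\E h=f$ and such that, for every $a\in[k]^J$,
\begin{enumerate}
\item $h(a)\leq(1+\eps)p$;
\item $h(a)(v_i)=c$ if $i\in J$ and $a_i=1$;
\item $\vert h(a)(v_i)-f(v_i)\vert\leq\eps$ for all the remaining $i\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $p=p_\gamma$ and that
\begin{equation}\label{eq:generator}
f=w\big(\sigma\Psi(t)+\gamma(\sigma,t)g\big),\qquad(w,\sigma,t)\in S,\quad w\geq\tfrac1{18},\quad g\in B_{X^*}.
\end{equation}
For $i\in J$ put
$$\tau_i:=\sigma\Big(\frac cw-\gamma(\sigma,t)g(v_i)\Big).$$
Since $\Vert v_i\Vert\leq2$, we have $\vert\tau_i\vert\leq\frac14+\frac14\leq1-\frac w2$. For $a\in[k]^J$ define a sequence $t(a)$ by
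$$t(a)_i:=\begin{cases}
\tau_i&\text{if }i\in J\text{ and }a_i=1,\\
t_i+\dfrac{t_i-\tau_i}{k-1}&\text{if }i\in J\text{ and }a_i\neq1,\\
t_i&\text{if }i\notin J.
\end{cases}$$
In the second case $\vert t(a)_i-t_i\vert\leq\theta/2$, because $\vert t_i-\tau_i\vert\leq\frac32$. Put $w':=w-\theta$, which is non-negative since $\theta\leq\frac1{18}$. Then $\vert t(a)_i\vert\leq1-\frac{w'}2$ for every $i$, that is,
\begin{equation}\label{eq:inS}
(w',\sigma,t(a))\in S.
\end{equation}
We define
$$h(a):=w\big(\sigma\Psi(t(a))+\gamma(\sigma,t)g\big).$$
The random variables $t(a)_i$, $i\in J$, are independent and $\E\,t(a)_i=t_i$. As $\Psi$ is affine in each coordinate, $\E\Psi(t(a))=\Psi(t)$, and so $\E h=f$. Condition (2) holds by the choice of $\tau_i$. For the remaining indices,
$$\vert h(a)(v_i)-f(v_i)\vert=w\vert t(a)_i-t_i\vert\leq\theta/2\leq\eps,$$
which is (3). To check (1), let
$$h'(a):=w'\big(\sigma\Psi(t(a))+\gamma(\sigma,t(a))g\big).$$
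By \eqref{eq:inS}, $h'(a)\leq p_\gamma$. On the other hand,
$$h(a)-h'(a)=\theta\big(\sigma\Psi(t(a))+\gamma(\sigma,t)g\big)+w'\big(\gamma(\sigma,t)-\gamma(\sigma,t(a))\big)g.$$
The first $m$ coordinates of $t$ and $t(a)$ agree, so \eqref{eq:weight} gives $\Vert h(a)-h'(a)\Vert\leq\frac98\theta+2^{-m}$. Using \eqref{eq:pbounds} we conclude that
$$h(a)\leq(1+18\theta+2^{4-m})p_\gamma\leq(1+\eps)p_\gamma.$$

Next, let $f\leq p_\gamma$ be arbitrary. The pairs $(f,h)$ which satisfy $\E h=f$ and (1)--(3) form a convex weak$^*$ compact subset of a finite power of $X^*$. Hence the set of those $f$ for which a suitable $h$ exists is convex and weak$^*$ closed. Now $p_\gamma$ is the supremum of the functionals \eqref{eq:generator}. By the separation theorem, their weak$^*$ closed convex hull is $\{f\in X^*:f\leq p_\gamma\}$. This proves the lemma for $p=p_\gamma$.

If $p=\sum_j\lambda_jp_{\gamma_j}$ is a finite convex combination and $f\leq p$, then the Hahn--Banach theorem provides $f_j\leq p_{\gamma_j}$ with $f=\sum_j\lambda_jf_j$. We choose $h_j$ for $f_j$ and take $h=\sum_j\lambda_jh_j$.

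Finally, let $p$ be the uniform limit on $B_X$ of such convex combinations $p_j$. By \eqref{eq:pbounds} there are positive numbers $\rho_j\to1$ with $\rho_jp\leq p_j$. Given $f\leq p$, choose $h_j$ for $\rho_jf\leq p_j$. These maps are uniformly bounded, and any pointwise weak$^*$ cluster point of $(h_j)$ has the required properties.
\end{proof}

It remains to give the vectors $v_n$ norm exactly $c$. Condition (3) allows us to do so by an infimal convolution.

\begin{proposition}\label{prop:renorm}
Let $M\in\mathcal P$ satisfy $M(-x)=M(x)$ for all $x\in X$. Then
\begin{equation}\label{eq:norm}
\tn{x}:=\inf\{M(x-y)+c\Vert y\Vert_1:\ y\in Y\}
\end{equation}
is an equivalent norm on $X$, and $(X,\tn{\cdot})$ has the AEP along $(v_n/c)$.
\end{proposition}

\begin{proof}
Formula \eqref{eq:norm} defines a seminorm, and $\frac c2\Vert x\Vert\leq\tn{x}\leq\frac98\Vert x\Vert$ by \eqref{eq:l1} and \eqref{eq:pbounds}. Taking $y=x=v_n$ we get $\tn{v_n/c}\leq1$. The dual unit ball is
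$$B:=\{f\in X^*:\ f\leq M\text{ and }\vert f(v_i)\vert\leq c\text{ for all }i\}.$$
Let $\eps$, $k$, $m$ and $J$ be as in Lemma \ref{lem:main}, let $f\in B$, and take the map $h$ given by that lemma for $p=M$. Then $h(a)\leq(1+\eps)M$ and $\vert h(a)(v_i)\vert\leq c+\eps$ for every $i$. Hence $h(a)\in(1+\eps/c)B$. In addition, $\E h=f$, and $h(a)(v_i/c)=1$ whenever $i\in J$ and $a_i=1$. As $\eps$ can be taken arbitrarily small, the AEP follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:bidual}]
For the constant weight $\gamma=\frac18$, the functional $p_\gamma$ is even. Renorm $X$ by Proposition \ref{prop:renorm} with $M=p_\gamma$. We obtain a sequence $(u_n)$ along which $X$ has the AEP. Proposition \ref{prop:ortho} with $z=0$ shows that the norms of the $u_n$ tend to $1$, so by Lemma \ref{lem:stable}(2) we may normalise them. By Lemma \ref{lem:stable}(1) and induction, every even dual $Z$ has the AEP along $(u_n)$. Proposition \ref{prop:ortho} completes the proof.
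\end{proof}

\begin{remark}
The duals of odd order cannot be included in Theorem \ref{theo:bidual}. Indeed, $\ell_1$ has the Radon--Nikod\'ym property, so every equivalent dual norm on $\ell_1^*$ has points of Fr\'echet differentiability and therefore fails to be octahedral.
\end{remark}

\section[Smooth octahedral renormings]{Every smooth space containing $\ell_1$ has a smooth octahedral norm}\label{sec:smooth}

This section is devoted to Theorem \ref{theo:smooth}. The first step is to show that, in a smooth space and after passing to a subsequence, the operator in the proof of Lemma \ref{lem:lifting} can be extended with values in $C(\Delta)$ itself.

We need Ribarska's theorem \cite{rib}, which builds on work of D.~Preiss, R.~R.~Phelps and I.~Namioka \cite{ppn}: \emph{if $X$ has a G\^ateaux smooth norm, then there is a metric $d$ on $B_{X^*}$ such that every non-empty subset of $B_{X^*}$ has non-empty relatively weak$^*$ open subsets of arbitrarily small $d$-diameter}. We combine it with two standard arguments, one about irreducible maps and one about residual subsets of the Cantor set.

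\begin{lemma}\label{lem:continuous}
Suppose that the norm of $X$ is G\^ateaux smooth and that $(v_n)$ satisfies \eqref{eq:l1}. Then some subsequence of $(v_n)$ has a weak$^*$ continuous lifting.
\end{lemma}

\begin{proof}
Let $R:X^*\longrightarrow\R^\N$ be given by $Rf=(f(v_n))_n$. By \eqref{eq:l1} and the Hahn--Banach theorem, $R$ maps the weak$^*$ compact set $B_{X^*}\cap R^{-1}(\Delta)$ onto $\Delta$. By Zorn's lemma, this set contains a weak$^*$ compact set $K$ which is minimal with the property $R(K)=\Delta$. For $j\in\N$, let $U_j$ be the union of all open sets $V\subseteq\Delta$ such that $K\cap R^{-1}(V)$ has $d$-diameter less than $1/j$.

We claim that $U_j$ is dense in $\Delta$. Let $V_0\subseteq\Delta$ be open and non-empty. Choose a non-empty relatively weak$^*$ open subset $O$ of $K\cap R^{-1}(V_0)$ with $d$-diameter less than $1/j$. Then $O$ is open in $K$. The set $V:=\Delta\setminus R(K\setminus O)$ is open, and it is non-empty by the minimality of $K$. Since $K\cap R^{-1}(V)\subseteq O$, we have $V\subseteq V_0\cap U_j$, and the claim follows.

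We now choose positions $1=n_1<n_2<\cdots$ and a fixed sign at every other position. Suppose that $n_1,\ldots,n_j$ and the signs at the other positions below $n_j$ have been chosen. Go through the $2^j$ ways of placing signs at $n_1,\ldots,n_j$, one after another. For each of them, prolong the finite string of fixed signs to the right of $n_j$ until the resulting cylinder is contained in $U_j$. This is possible because $U_j$ is open and dense, and later prolongations do not affect the inclusions already obtained. At the end, let $n_{j+1}$ be the first position after $n_j$ whose sign has not been fixed.

For $\omega\in\Delta$, let $\iota(\omega)\in\Delta$ have the sign $\omega_j$ at position $n_j$ for every $j$, and the fixed signs elsewhere. Then $\iota(\omega)\in\bigcap_jU_j$, so there is exactly one $f_\omega\in K$ with $Rf_\omega=\iota(\omega)$. Thus $R$ is a continuous bijection between the compact sets $K\cap R^{-1}(\iota(\Delta))$ and $\iota(\Delta)$, and consequently $\omega\mapsto f_\omega$ is weak$^*$ continuous. The formula $(Tx)(\omega):=f_\omega(x)$ defines an operator $T:X\longrightarrow C(\Delta)$ with $\Vert T\Vert\leq1$ and $Tv_{n_j}=r_j$. Since $t\mapsto\mu_t$ is weak$^*$ continuous, \eqref{eq:lifting} gives a weak$^*$ continuous lifting for $(v_{n_j})$.
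\end{proof}

With a continuous lifting we can make the norm \eqref{eq:norm} smooth outside $Y$.

\begin{proposition}\label{prop:smooth}
Suppose that the norm of $X$ is G\^ateaux smooth. Let $(v_n)$ satisfy \eqref{eq:l1} and have a weak$^*$ continuous lifting $\Psi$, and let $Y$ be its closed linear span. Then there is an equivalent norm $\tn{\cdot}$ on $X$ such that:
\begin{enumerate}
\item $(X,\tn{\cdot})$ has the AEP along $(v_n/c)$;
\item $\tn{\cdot}$ is G\^ateaux differentiable at every point of $X\setminus Y$;
\item if $\Vert\cdot\Vert$ is strictly convex and $\tn{x+x'}=\tn{x}+\tn{x'}$, then $x$ and $x'$ are linearly dependent modulo $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Xi:=[-1,1]^{\{-1,0,1,2,\ldots\}}$, with the product of the normalised Lebesgue measures. For $\xi\in\Xi$, the function
$$\gamma_\xi(\sigma,t):=\frac3{32}+\frac1{128}\Big(\xi_{-1}+\xi_0\sigma+\sum_{i\geq1}2^{-i}\xi_it_i\Big)$$
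is a continuous weight. Write $p_\xi$ for $p_{\gamma_\xi}$ and put
$$M(x):=\int_\Xi p_\xi(x)\,d\xi.$$
We have $\vert p_\xi(x)-p_{\xi'}(x)\vert\leq\Vert\gamma_\xi-\gamma_{\xi'}\Vert_\infty\Vert x\Vert$. Hence $\xi\mapsto p_\xi$ is continuous on the compact space $\Xi$ for uniform convergence on $B_X$, and so $M\in\mathcal P$. Changing the sign of $\xi_0$ turns $p_\xi(x)$ into $p_\xi(-x)$, so $M$ is even. Define $\tn{\cdot}$ by \eqref{eq:norm}. Then (1) holds by Proposition \ref{prop:renorm}.

\smallskip

\textit{Step 1: $M$ is G\^ateaux smooth.} For $s=(w,\sigma,t)\in S$ write
$$H_\xi(s,x):=w\big(\sigma\Psi(t)(x)+\gamma_\xi(\sigma,t)\Vert x\Vert\big).$$
This function is jointly continuous in $(s,x)$, so the supremum $p_\xi(x)$ is attained. Fix $x\neq0$. The continuous function $\xi\mapsto p_\xi(x)$ is convex in each coordinate. By Fubini's theorem, for almost every $\xi$ all the coordinates of $\xi$ lie in $(-1,1)$ and all the partial derivatives exist at $\xi$. Fix such a $\xi$, and let $s=(w,\sigma,t)$ maximise $H_\xi(\cdot,x)$. The affine function $\xi'\mapsto H_{\xi'}(s,x)$ lies below $\xi'\mapsto p_{\xi'}(x)$ and touches it at $\xi$. Therefore the partial derivatives with respect to $\xi_{-1}$, $\xi_0$ and $\xi_i$ $(i\geq1)$ are
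$$\frac{\Vert x\Vert}{128}\,w,\qquad\frac{\Vert x\Vert}{128}\,w\sigma,\qquad\frac{\Vert x\Vert}{128}\,2^{-i}wt_i.$$
As $w>0$, these numbers determine $s$. So the maximiser is unique.

Let $g\in X^*$ be the derivative of $\Vert\cdot\Vert$ at $x$, and let $z\in X$. For $\lambda>0$ choose a maximiser $s_\lambda=(w_\lambda,\sigma_\lambda,t_\lambda)$ of $H_\xi(\cdot,x+\lambda z)$. By compactness and uniqueness, $s_\lambda\to s$ as $\lambda\to0$. Moreover,
$$\frac{p_\xi(x+\lambda z)-p_\xi(x)}\lambda\leq w_\lambda\Big(\sigma_\lambda\Psi(t_\lambda)(z)+\gamma_\xi(\sigma_\lambda,t_\lambda)\frac{\Vert x+\lambda z\Vert-\Vert x\Vert}\lambda\Big).$$
Hence the one-sided directional derivative satisfies
$$p_\xi'(x;z)\leq w\big(\sigma\Psi(t)(z)+\gamma_\xi(\sigma,t)g(z)\big).$$
The right-hand side is linear in $z$, so $p'_\xi(x;z)+p'_\xi(x;-z)\leq0$. By dominated convergence, $M'(x;z)+M'(x;-z)\leq0$ for every $z$. For a continuous convex function, this means G\^ateaux differentiability at $x$.

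\smallskip

\textit{Step 2: the infimum in \eqref{eq:norm} is attained.} Fix $x\in X$ and a minimising sequence $(y_j)$ in $Y$. It is bounded for $\Vert\cdot\Vert_1$, so we may assume that it converges coordinatewise to some $y\in Y$. Then $\Vert y\Vert_1\leq\liminf_j\Vert y_j\Vert_1$. Put $z:=x-y$ and $d_j:=y_j-y=\sum_id_{j,i}v_i$. It suffices to show that
\begin{equation}\label{eq:lsc}
\liminf_jM(z-d_j)\geq M(z).
\end{equation}
Choose $m_j\to\infty$ with $\sum_{i\leq m_j}\vert d_{j,i}\vert\to0$. Deleting these coordinates does not alter the left-hand side of \eqref{eq:lsc}, so we assume that $d_{j,i}=0$ for $i\leq m_j$.

Fix $\xi\in\Xi$ and $(w,\sigma,t)\in S$. Define $t^j\in Q$ by $t^j_i=t_i$ for $i\leq m_j$ and $t^j_i=-\frac\sigma2\operatorname{sign}(d_{j,i})$ for $i>m_j$. Then $(w,\sigma,t^j)\in S$, $t^j\to t$ and $\sigma\Psi(t^j)(d_j)=-\frac12\Vert d_j\Vert_1$. Since $\gamma_\xi\leq\frac18$, we get
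\begin{align*}
p_\xi(z-d_j)&\geq w\Big(\sigma\Psi(t^j)(z)+\tfrac12\Vert d_j\Vert_1+\gamma_\xi(\sigma,t^j)\big(\Vert z\Vert-2\Vert d_j\Vert_1\big)\Big)\\
&\geq H_\xi\big((w,\sigma,t^j),z\big).
\end{align*}
The last term tends to $H_\xi((w,\sigma,t),z)$. Taking the supremum over $S$ gives $\liminf_jp_\xi(z-d_j)\geq p_\xi(z)$, and Fatou's lemma yields \eqref{eq:lsc}.

\smallskip

\textit{Step 3: proof of (2) and (3).} Let $x\notin Y$, and let $y$ attain the infimum for $x$. Then
$$\tn{x+z}\leq M(x-y+z)+c\Vert y\Vert_1\qquad(z\in X),$$
with equality at $z=0$. Since $x-y\neq0$, the right-hand side is G\^ateaux differentiable at $z=0$ by Step 1. The left-hand side is convex, so it is G\^ateaux differentiable there as well. This proves (2).

For (3), let $y$ and $y'$ attain the infima for $x$ and $x'$, and put $z:=x-y$ and $z':=x'-y'$. Using $y+y'$ in \eqref{eq:norm}, we see that the hypothesis forces $M(z+z')=M(z)+M(z')$. As only the points with $w\geq\frac1{18}$ matter in \eqref{eq:p}, and $\gamma_\xi\geq\frac1{16}$, we have
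$$p_\xi(z+z')\leq p_\xi(z)+p_\xi(z')-\tfrac1{288}\big(\Vert z\Vert+\Vert z'\Vert-\Vert z+z'\Vert\big).$$
Integrating, we obtain $\Vert z+z'\Vert=\Vert z\Vert+\Vert z'\Vert$. By strict convexity, $z$ and $z'$ are linearly dependent.
\end{proof}

To remove the exceptional subspace $Y$, we carry out the construction in a larger space and place $X$ inside it so that it misses $Y$.

\begin{proof}[Proof of Theorem \ref{theo:smooth}]
The space $\widetilde X:=X\oplus_2\ell_2$ is G\^ateaux smooth, and it is strictly convex if $X$ is. Choose $(v_n)$ in $X$ satisfying \eqref{eq:l1}. By Lemma \ref{lem:continuous} we may assume, after passing to a subsequence, that the sequence $((v_n,0))_n$ has a weak$^*$ continuous lifting in $\widetilde X$. Let $Y\subseteq X$ be the closed linear span of $(v_n)$, and let $\tn{\cdot}$ be the norm on $\widetilde X$ given by Proposition \ref{prop:smooth}.

Extend the coordinate functionals of $(v_n)$ to elements $v_n^*\in B_{X^*}$, and define $U:X\longrightarrow\ell_2$ by $Ux:=(2^{-n}v_n^*(x))_n$. The graph
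$$W:=\{(x,Ux):x\in X\}$$
is a closed subspace of $\widetilde X$ isomorphic to $X$. Since $U$ is injective on $Y$, we have $W\cap(Y\times\{0\})=\{0\}$. By Proposition \ref{prop:smooth}, the restriction of $\tn{\cdot}$ to $W$ is G\^ateaux smooth, and it is strictly convex if the norm of $X$ is. Furthermore $\Vert Uv_n\Vert=2^{-n}\to0$, so Lemma \ref{lem:stable}(2) shows that $(W,\tn{\cdot})$ has the AEP along $((v_n,Uv_n)/c)_n$.

Thus $x\mapsto\tn{(x,Ux)}$ is an equivalent norm on $X$ with the required smoothness and convexity, and with the AEP along $(v_n/c)$. We conclude as in the proof of Theorem \ref{theo:bidual}. The last assertion follows because every separable Banach space has an equivalent norm which is both strictly convex and G\^ateaux smooth \cite[Chapter II]{dgz}.
\end{proof}

\begin{remark}
Theorem \ref{theo:smooth} cannot be improved by making $X^*$ strictly convex, and hence neither by making $X^{**}$ smooth. In any octahedral space, repeated use of \eqref{eq:octa} produces unit vectors $x_0,x_1,\ldots$ such that
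$$\Big\Vert\sum_n\alpha_nx_n\Big\Vert\geq\sum_n(1-2^{-n-1})\vert\alpha_n\vert.$$
So there are $f_+,f_-\in B_{X^*}$ with $f_\pm(x_0)=\pm\frac12$ and $f_\pm(x_n)=1-2^{-n-1}$ for $n\geq1$. These functionals are different, and their midpoint has norm one.
\end{remark}

\section{Further consequences of the AEP}\label{sec:further}

\subsection{Dual norms with the strong diameter two property}

A Banach space has the \textit{strong diameter two property (SD2P)} if every convex combination of slices of its unit ball has diameter two. This happens if and only if its dual is octahedral \cite{blr}. At the other extreme, a space is \textit{strongly regular} if each of its non-empty closed bounded convex subsets has convex combinations of slices of arbitrarily small diameter. For separable $X$, the equivalence of the first three conditions below was obtained in \cite{ll}.

\begin{corollary}
For a Banach space $X$, the following are equivalent:
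\begin{enumerate}
\item $X$ contains $\ell_1$.
\item $X^*$ is not strongly regular.
\item $X^*$ has an equivalent dual norm with the SD2P.
\item $X$ has an equivalent norm for which all the duals of odd order have the SD2P.
\end{enumerate}
\end{corollary}

\begin{proof}
The equivalence of (1) and (2) can be found in \cite[Chapter VI]{ggms}. Theorem \ref{theo:bidual} and the duality just recalled give (1)$\Rightarrow$(4). The implications (4)$\Rightarrow$(3)$\Rightarrow$(2) are immediate.
\end{proof}

\subsection{Spaces containing $\ell_1(\kappa)$}

Let $\kappa$ be an uncountable cardinal. A.~Avil\'es, G.~Mart\'inez-Cervantes and A.~Rueda Zoca \cite{amr2} proved that a space containing $\ell_1(\kappa)$ can be renormed so that \eqref{eq:octa} holds with $\eps=0$ for all subspaces $E$ of density less than $\kappa$. Our construction achieves this in all the even duals at once.

\begin{theorem}
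Let $\kappa$ be uncountable and let $X$ contain $\ell_1(\kappa)$. There are an equivalent norm on $X$ and unit vectors $(u_i)_{i\in\kappa}$ such that, for every even dual $Z$ and every $z\in Z$,
$$\Vert z+u_i\Vert=\Vert z\Vert+1$$
for all but countably many $i$. Consequently, if $E\subseteq Z$ is a subspace of density less than $\kappa$, then there is $i$ with $\Vert z+\lambda u_i\Vert=\Vert z\Vert+\vert\lambda\vert$ for all $z\in E$ and $\lambda\in\R$.
\end{theorem}

\begin{proof}
An equivalent norm on a subspace extends to an equivalent norm on the whole space. So we may assume that $X$ contains a family $(v_i)_{i\in\kappa}$ isometrically equivalent to the basis of $\ell_1(\kappa)$. Repeat the construction of Section \ref{sec:bidual} with $\kappa$ in place of $\N$ and with $M=p_\gamma$ for the constant weight $\gamma=\frac18$. In Lemmas \ref{lem:lifting} and \ref{lem:main} and in Proposition \ref{prop:renorm}, the nature of the index set was used only through \eqref{eq:weight}, to control the variation of $\gamma$, and this variation is now zero. We obtain an equivalent norm and vectors $u_i=v_i/c$ in its unit ball with the following property: for every $0<\eps<1$ there is $k$ such that (A1)--(A3) can be satisfied for every $f\in B_{X^*}$ and \emph{every} finite $J\subseteq\kappa$. The proof of Lemma \ref{lem:stable}(1) transfers this property to each even dual $Z$. Conditions (A2) and (A3) with $J=\{i\}$ show that $\Vert u_i\Vert=1$.

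Fix $z\in Z$ and $f\in B_{Z^*}$ with $f(z)=\Vert z\Vert$. Given $\eps$ and $J$, take $k$ and $h$ as above. For $i\in J$, let $g_i$ be the mean of $h$ over $\{a_i=1\}$, and put $\chi_i:=k\mathbf 1_{\{a_i=1\}}-1$. The functions $\chi_i$ are orthogonal, $\E\chi_i^2=k-1$, and $g_i(z)-\Vert z\Vert=\E[\chi_i(a)\,h(a)(z)]$. Bessel's inequality gives
$$\sum_{i\in J}\big\vert g_i(z)-\Vert z\Vert\big\vert^2\leq4k\Vert z\Vert^2.$$
Since $\Vert g_i\Vert\leq1+\eps$ and $g_i(u_i)\geq1-\eps$, at most $4k\Vert z\Vert^2/\eps^2$ indices $i\in J$ can satisfy
$$(1+\eps)\Vert z+u_i\Vert<\Vert z\Vert+1-2\eps.$$
This bound does not depend on $J$, so only finitely many $i\in\kappa$ satisfy the inequality. Taking $\eps=\frac12,\frac13,\ldots$ proves the first assertion.

For the second one, choose a dense subset of $E$ of cardinality less than $\kappa$. The union of the exceptional sets of its elements has cardinality less than $\kappa$. Any $i$ outside this union works, by continuity and homogeneity.
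\end{proof}

\subsection{Injective tensor products}

The injective tensor product of two octahedral spaces is octahedral \cite{llr}. The AEP is stable in the same way, and this gives information about the higher duals of the tensor product without any need to describe them.

\begin{proposition}
Suppose that $X_1$ has the AEP along $(u_n)$ and that $X_2$ has the AEP along $(w_n)$. Then $X_1\iten X_2$ has the AEP along $(u_n\otimes w_n)$. In particular, every even dual of $X_1\iten X_2$ has an $L$-orthogonal element.
\end{proposition}

\begin{proof}
Given $0<\eps<1$, take $k_1,m_1$ for $X_1$ and $k_2,m_2$ for $X_2$, corresponding to $\eps/3$. Put $k:=k_1k_2$ and $m:=\max\{m_1,m_2\}$, and identify $[k]$ with $[k_1]\times[k_2]$ so that $1$ corresponds to $(1,1)$. Fix a finite set $J\subseteq\{m+1,m+2,\ldots\}$. The functionals $f$ for which (A1)--(A3) can be satisfied form a convex weak$^*$ closed set. By the definition of the injective norm, it therefore suffices to consider $f=f_1\otimes f_2$ with $f_1\in B_{X_1^*}$ and $f_2\in B_{X_2^*}$.

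Choose $h_1$ for $f_1$ and $h_2$ for $f_2$, and define
$$h(a,b):=h_1(a)\otimes h_2(b)\qquad(a\in[k_1]^J,\ b\in[k_2]^J).$$
By independence, $\E h=f_1\otimes f_2$. Also $\Vert h(a,b)\Vert\leq(1+\eps/3)^2\leq1+\eps$. If $a_i=b_i=1$, then $h(a,b)(u_i\otimes w_i)\geq(1-\eps/3)^2\geq1-\eps$. This proves the AEP, and the last assertion follows from Lemma \ref{lem:stable} and Proposition \ref{prop:ortho}.
\end{proof}

\end{document}
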